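\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}

\newtheorem{thm}{\textsc{Theorem}}[section]
\newtheorem{lem}[thm]{\textsc{Lemma}}
\newtheorem{pro}[thm]{\textsc{Proposition}}
\newtheorem{definition}[thm]{\textsc{Definition}}
\numberwithin{equation}{section}

\title[Higher Regularity of the Singular Set]{Higher Regularity of the Co-dimension Two Singular Set in the Unstable Obstacle Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\it Mathematics Subject Classification.} Primary 35R35, Secondary 35B65, 35J61.}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction.}

This paper concerns the regularity of the singular set in the unstable obstacle problem
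\begin{equation}\label{Eq}
\Delta u=-\chi_{\{u>0\}}\qquad\text{in }B_1\subset\R^n,\quad n\ge3 .
\end{equation}

The regularity theory for (\ref{Eq}) goes back to Monneau and Weiss \cite{MW}. Solutions are $C^{1,\alpha}$ for every $\alpha<1$, and the free boundary $\{u=0\}$ is analytic wherever $\nabla u\neq0$. The second derivatives need not be bounded. Andersson and Weiss \cite{AW} constructed a planar solution that is not $C^{1,1}$ and whose free boundary blows up to a cross. To define such points in $\R^n$, write $x=(y,z)\in\R^{n-2}\times\R^2$ and $p(x)=z_1^2-z_2^2$.

\begin{definition}
The singular set $S(u)$ consists of the points that have no neighbourhood in which $u$ is $C^{1,1}$. A point $x^0\in S(u)$ belongs to $S_{n-2}(u)$ if
$$
\frac{u(x^0+r_j\,\cdot)}{\|u(x^0+r_j\,\cdot)\|_{L^2(B_1)}}\to\frac{p\circ Q}{\|p\|_{L^2(B_1)}}\quad\text{in }L^2(B_1)
$$
for some rotation $Q$ and some sequence $r_j\to0$.
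\end{definition}

Andersson, Shahgholian and Weiss analysed these points in $\R^2$ \cite{ASW2}, in $\R^3$ \cite{ASW3} and in $\R^n$ \cite{ASWn}. By the main theorem of \cite{ASWn}, the blow-up at a point of $S_{n-2}(u)$ is unique, and $S_{n-2}(u)$ is locally contained in a $C^1$ manifold of dimension $n-2$. Minne \cite{Mi} extended the three dimensional results to more general right hand sides. We know of no earlier result that goes beyond $C^1$, even for $n=3$.

We gain a full derivative under the same hypothesis, and we prove analyticity wherever the singular points fill out the manifold.

\begin{thm}\label{Main}
Let $u$ solve (\ref{Eq}) and let $0\in S_{n-2}(u)$. After a rotation there are $r_0>0$ and a graph $M=\{z=\phi(y)\}$ with the following properties.
\begin{enumerate}
\item[(i)] $S_{n-2}(u)\cap B_{r_0}\subset M$ and $\phi\in C^2(\R^{n-2};\R^2)$. Moreover, for every $N$,
$$
|D^2\phi(y)-D^2\phi(y')|\le C_N\big|\log|y-y'|\big|^{-N}\qquad\text{if }|y-y'|\le\tfrac12 .
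$$
\item[(ii)] The interior of $S_{n-2}(u)\cap B_{r_0}$ relative to $M$ is a real analytic manifold. On it the blow-up limit depends analytically on the point.
\end{enumerate}
In particular, every topological manifold of dimension $n-2$ that is contained in $S_{n-2}(u)$ is real analytic.
\end{thm}

The manifolds in (ii) can be curved; see the remark at the end of the paper. For a harmonic function the corresponding set always lies in an analytic manifold. Theorem \ref{Main} falls short of this: we do not know whether $C^2$ can be improved at points near which $S_{n-2}(u)$ does not fill out $M$.

The classical obstacle problem has seen a similar development. Caffarelli \cite{Ca} covered its singular set by $C^1$ manifolds. Figalli and Serra \cite{FS} obtained $C^2$ curves in the plane, and $C^2$ manifolds up to exceptional points in higher dimensions. Franceschini and Zato\'n \cite{FZ} reached $C^\infty$ outside a lower dimensional set. The last two papers use frequency formulas that rely on the sign in the equation. With the sign in (\ref{Eq}), the linearised operator at a cross has a potential of average size $|z|^{-2}|\log|z||^{-1}$. This is too singular for Hardy's inequality in the $z$-plane, and it causes the instability found in \cite{MW}. Unstable problems of this kind arise in solid combustion \cite{MW}, for composite membranes \cite{CKT} and in optimal control \cite{FMP}.

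Our proof starts from the observation that the position of the singular set is recorded by the part of $u$ that is {\sl odd} in $z$. Odd functions vanish on the axis of the cross, and on them the potential is a small perturbation. Comparing $u$ with its own reflection, we find a quadratic map $q$ such that, near the axis,
$$
u(y,z)-u(y,-z)\approx-2q(y)\cdot\nabla_zu(0,z).
$$
The paraboloids $z=q(y)$ at different singular points then fit together to a $C^2$ manifold. The use of tilted planes and Jacobi fields is in the spirit of Simon \cite{Si1}.

For (ii) we straighten the free boundary, in the tradition of \cite{KNS} and, in co-dimension two, \cite{KPS}. We then use Angenent's device \cite{An} of making a translation into a parameter, in the localised form that Koch, R\"uland and Shi \cite{KRS} applied to the thin obstacle problem. Here the cross has no homogeneous model, so the function spaces have to carry logarithmic weights.

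\section{List of notation.}
\begin{enumerate}
\item $m=n-2$, $L=\{z=0\}$ and $R(y,z)=(y,-z)$. A function $V$ is {\sl odd} if $V\circ R=-V$.
\item For a symmetric matrix $B$ we put $p_B(x)=Bx\cdot x$ and $|B|^2=\frac12\operatorname{tr}B^2$. We let $P=\operatorname{diag}(0,\dots,0,1,-1)$, so that $p=p_P$, and $\kappa=1/(2\pi)$.
\item $w_{x,t}(\xi)=e^{2t}w(x+e^{-t}\xi)$ and $w_t=w_{0,t}$. A dot denotes $d/dt$. The parameter $t$ is always large.
\item Constants may depend on $n$, on $u$ and on auxiliary exponents, but not on $t$ or the base point. A quantity is {\sl negligible} if it is $O(t^{-N})$ for every $N$.
\item $\cN\mu$ is the Newtonian potential, $-\Delta\cN\mu=\mu$.
\item $\|f\|_*=\sup_{x,s}s^{3/2-n}\int_{B_s(x)\cap B_1}|f|$.
\item $\nu[v]$ is the measure $|\nabla v|^{-1}\mathcal H^{n-1}$ on $\{v=0,\ \nabla v\ne0\}$. Thus $\nabla\chi_{\{v>0\}}=\nabla v\,\nu[v]$ where $\nabla v\neq0$.
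\end{enumerate}
An estimate for $u_t$ in $B_1$ that holds for all large $t$ gives the same estimate in any fixed ball, by shifting $t$. We use this without comment.

\section{Background Material and General Strategy.}

We use a smooth version of the projection onto quadratic polynomials of \cite{ASW2,ASW3,ASWn}. Fix a radial $\eta\in C_c^\infty(B_1)$ with $\eta\ge0$, $\eta(0)>0$ and $\int\eta=1$. Put
$$
A(x,t)=\frac12\int\eta\,D^2u_{x,t}=\frac12\int u_{x,t}\,D^2\eta,\qquad
\ell_{x,t}(\xi)=e^{2t}u(x)+e^t\nabla u(x)\cdot\xi .
$$
Then $|\operatorname{tr}A|\le\frac12$. Since $\Delta u$ is bounded, $D^2u$ is locally in $BMO$. The inequalities of John--Nirenberg and Morrey give, as in \cite[Proposition 3.7]{ASW3},
\begin{equation}\label{BMO}
\|u_{x,t}-\ell_{x,t}-p_{A(x,t)}\|_{C^{1,1/2}(B_2)}\le C\qquad\text{for }x\in B_{1/2}.
\end{equation}

Define $\psi\in C^\infty_c(B_1)$ by $\nabla\psi=-\frac12\xi\eta$. Since $\operatorname{div}(\xi\eta)=-2\Delta\psi$, differentiation of the kernel and integration by parts give
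\begin{equation}\label{flow}
\dot A(x,t)=-\int\Delta u_{x,t}\,D^2\psi=\int\chi_{\{u_{x,t}>0\}}D^2\psi .
\end{equation}
In particular $|\dot A|\le C$. We compare the right hand side with
$$
G(B)=\int\chi_{\{p_B>0\}}D^2\psi .
$$
The map $G$ is continuous at $B\ne0$, homogeneous of degree zero and equivariant under rotations. If $B$ is diagonal with entries $\lambda_i$ of both signs, then $G(B)$ is diagonal by symmetry, and integration by parts gives
\begin{equation}\label{Gii}
G(B)_{ii}=\lambda_i\int\xi_i^2\,\eta\,d\nu[p_B].
\end{equation}
If $|B|=1$ and $B$ has one eigenvalue above $c>0$ and one below $-c$, then integration over two dimensional slices gives
\begin{equation}\label{sub}
|\{|p_B|\le\eps\}\cap B_1|\le C\eps\log(1/\eps)\qquad\text{for }\eps\le\tfrac12 .
\end{equation}

Next we recall the model solution (cf. \cite{ASW2}). Write $z=\rho(\cos\vartheta,\sin\vartheta)$. The coefficient of $\cos2\vartheta$ in the Fourier series of $\chi_{\{\cos2\vartheta>0\}}$ is $4\kappa$. Hence
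$$
Y''+4Y=4\kappa\cos2\vartheta-\chi_{\{\cos2\vartheta>0\}}
$$
has a unique periodic solution orthogonal to $\cos2\vartheta$ and $\sin2\vartheta$. It is $C^1$ and piecewise smooth. The right hand side is $-\frac12$ plus a function that is odd about each of the angles $\vartheta_j=\frac\pi4+j\frac\pi2$. Therefore $Y(\vartheta_j)=-\frac18$. The function
$$
Z=\rho^2\big(-\kappa\log\rho\,\cos2\vartheta+Y(\vartheta)\big)
$$
satisfies $\Delta Z=-\chi_{\{p>0\}}$ and $Z_t=Z+\kappa tp$. The first identity in (\ref{flow}), applied to $Z$, shows that $G(P)=\kappa P$.

We often use Morrey's estimate for potentials: if $0<\alpha<1$ and $\mu$ is a measure supported in a fixed ball, then
\begin{equation}\label{Morrey}
\|\cN\mu\|_{C^\alpha(\R^n)}\le C\sup_{x,s}s^{2-n-\alpha}|\mu|(B_s(x)).
\end{equation}
The following lemma is a variant of the classical expansion argument of Bers \cite{Be}.

\begin{lem}\label{HW}
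Let $k_0$ be an integer. Suppose that $w$ and $\Delta w$ are bounded in $B_{e^{-k_0}}$ and that $w(0)=|\nabla w(0)|=0$. Put $F_j=\|\Delta w_j\|_*$. For every integer $k>k_0$ there is a homogeneous harmonic quadratic polynomial $h$ with
$$
\|w_k-h\|_{C^{1/2}(B_1)}\le C(n)\Big(e^{k_0-k}\sup_{B_1}|w_{k_0}|+\sum_{j\ge k_0}e^{-|j-k|}F_j\Big).
$$
\end{lem}

\begin{proof}
Write $w=H+\sum_{j\ge k_0}v^j$, where $v^j$ is the potential of $-\Delta w$ restricted to $B_{e^{-j}}\setminus B_{e^{-j-1}}$ and $H$ is harmonic. By (\ref{Morrey}) and scaling,
$$
e^{2j}\sup|v^j|+e^{3j/2}[v^j]_{C^{1/2}}+e^{j}|\nabla v^j(0)|\le CF_j .
$$
For $j\le k-2$ the function $v^j$ is harmonic in $B_{e^{-j-1}}$, and we subtract its Taylor polynomial of degree two at the origin. For $j\ge k-1$ we subtract its Taylor polynomial of degree one. In both cases the remainder, rescaled to the scale $e^{-k}$, has norm at most $Ce^{-|j-k|}F_j$ in $C^{1/2}(B_1)$. We treat $H$ as in the first case, using $\sup_{B_1}|H_{k_0}|\le\sup_{B_1}|w_{k_0}|+CF_{k_0}$. The constant and linear terms that we subtracted add up to zero, since $w(0)=|\nabla w(0)|=0$. The quadratic terms add up to $h$.
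\end{proof}

We call a $C^1$ function $v$ {\sl $(\lambda,d)$-steep} in a ball centred at the origin if, for $i=1,2$,
$$
\operatorname{sign}(\partial_{z_i}p)\,\partial_{z_i}v\ge\lambda|z|\qquad\text{whenever }|z|>d\text{ and }|z_i|\ge|z|/2 .
$$
In each sector $\{\pm z_1\ge|z_2|,\ |z|>d\}$ the zero set of such a function is a graph over a part of the $(y,z_2)$-hyperplane. On this graph
\begin{equation}\label{nubound}
d\nu[v]=\frac{dy\,dz_2}{|\partial_{z_1}v|}\le\frac{dy\,dz_2}{\lambda|z|}.
\end{equation}
The same holds with $z_1$ and $z_2$ interchanged.

\begin{lem}\label{steep}
If $v$ is $(\lambda,d)$-steep in $B_1$ and $\Omega=\{|z|\le d\}\cup\{|v|\le\eps|z|^{1/2}\}$, then
$\|\chi_\Omega\|_*\le C(\eps/\lambda+d^{3/2})$.
\end{lem}

\begin{proof}
The tube $\{|z|\le d\}$ meets a ball of radius $s$ in a set of measure at most $Cs^{n-2}\min(s,d)^2\le Cs^{n-3/2}d^{3/2}$. Outside the tube consider, say, the sector $z_1\ge|z_2|$, and fix $(y,z_2)$. For $a\ge|z_2|$, the part of $\Omega$ with $a\le z_1\le2a$ has length at most $C\eps\lambda^{-1}a^{-1/2}$. The sum over $a=2^j|z_2|$ is at most $C\eps\lambda^{-1}|z_2|^{-1/2}$. The integral of this over a ball of radius $s$ in the $(y,z_2)$-hyperplane is at most $C\eps\lambda^{-1}s^{n-3/2}$.
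\end{proof}

Our strategy rests on this lemma. We will see that $u_t$ is steep with $\lambda\approx t$. An odd perturbation of size $\eps$ in $C^{1/2}$ is bounded by $\eps|z|^{1/2}$. By Lemma \ref{steep} and (\ref{Morrey}) it changes the potential of $\chi_{\{u_t>0\}}$ by only $C\eps/t$, in the same norm. So the odd part of $u$ behaves almost like a harmonic function. Section \ref{SecProj} supplies the information needed for steepness, and Section \ref{SecSym} gives the expansion of the odd part.

\section{Estimates of the Projections.}\label{SecProj}

From now on $0\in S_{n-2}(u)$. The first proposition is the uniqueness theorem of \cite{ASWn} in the uniform form that we need. Its mechanism, the growth of the small eigenvalues, is taken from that paper. We include a short proof.

\begin{pro}\label{unif}
There is $r_0>0$ such that $\Sigma=S_{n-2}(u)\cap\overline{B_{r_0}}$ is compact, and for each $x\in\Sigma$ there is a rotated copy $P_x$ of $P$ with
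\begin{equation}\label{rate}
\|u_{x,t}-\kappa t\,p_{P_x}\|_{C^{1,1/2}(B_1)}\le C\log^3t .
\end{equation}
If $x,x'\in\Sigma$ and $|x-x'|\le e^{-t}$, then $|P_x-P_{x'}|\le Ct^{-1}\log^3t$.
\end{pro}

\begin{proof}
{\sl Step 1: Growth.} Let $x\in S_{n-2}(u)\cap B_{1/2}$, with blow-up sequence $r_j=e^{-t_j}$. Then $u(x)=|\nabla u(x)|=0$, since otherwise the blow-up would be affine. The Laplacians of the normalised functions tend to zero as distributions, while $\chi_{\{u_{x,t_j}>0\}}\to\chi_{\{p\circ Q>0\}}$. So $\|u_{x,t_j}\|_{L^2(B_1)}\to\infty$. With $\tau(t)=|A(x,t)|$ it follows that $\tau(t_j)\to\infty$, and that $A/\tau$ tends along $t_j$ to a rotated copy of $P$.

When $\tau$ is large, (\ref{BMO}), (\ref{flow}) and (\ref{sub}) give
\begin{equation}\label{ode}
\dot A=G(A)+O(\tau^{-1}\log\tau).
\end{equation}
By (\ref{Gii}), $\operatorname{tr}(G(B)B)>0$ on the compact set of trace free matrices of norm one. Hence $\dot\tau\ge c>0$ whenever $\tau$ exceeds a constant $K$. Choose $t_0$ with $|A(0,t_0)|>K$, and then $r_0$ such that $|A(\cdot,t_0)|>K$ in $\overline{B_{r_0}}$. Then $ct\le\tau\le Ct$ for large $t$, uniformly in $x\in\Sigma$.

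{\sl Step 2: The small eigenvalues.} Omit the largest and the smallest eigenvalue of $A/\tau$, and let $\delta(t)$ be the largest modulus of the other $m$. This is a Lipschitz function and $\delta(t_j)\to0$. If $\delta$ is small, then $A/\tau$ is close to $P$ in a basis of eigenvectors.

We have $\int y_i^2\eta\,d\nu[p]=\infty$, and $\nu[p_B]\to\nu[p]$ weakly in $\R^n\setminus L$ as $B\to P$. So $\int y_i^2\eta\,d\nu[p_B]\to\infty$. Thus, by (\ref{Gii}), for every $N$ there is $\delta_0>0$ with the following property. If $\delta\le\delta_0$, then adding $hG(A)$ to $A$, with $h>0$ small, multiplies each small eigenvalue by at least $1+hN/\tau$. Take $N=1+\sup|\dot\tau|$. Since eigenvalues are Lipschitz functions of the matrix, (\ref{ode}) gives
$$
\tau\dot\delta\ge\delta-C_1t^{-1}\log t\qquad\text{a.e. on }\{\delta\le\delta_0\}.
$$
If $\delta(t)>C_1t^{-1}\log t$ at some large time, then $\delta$ can never again fall below the value of the right hand side at that time. This contradicts $\delta(t_j)\to0$. Hence $A=\tau P(t)+O(\log t)$ with a rotated copy $P(t)$ of $P$.

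{\sl Step 3: Convergence.} Now (\ref{BMO}), (\ref{flow}) and (\ref{sub}) give
$$
\dot A=G(P(t))+O(t^{-1}\log^2t)=\kappa A/\tau+O(t^{-1}\log^2t).
$$
So $\dot\tau=\kappa+O(t^{-1}\log^2t)$ and $\frac d{dt}(A/\tau)=O(t^{-2}\log^2t)$. Integration gives $A=\kappa tP_x+O(\log^3t)$, and (\ref{rate}) follows. This estimate passes to limits in $x$ and implies $x\in S_{n-2}(u)$, so $\Sigma$ is compact. The last statement holds because $|A(x,t)-A(x',t)|\le C$ by (\ref{BMO}).
\end{proof}

Until the end of Section \ref{SecSym} we fix an arbitrary $x^0\in\Sigma$ and use {\sl adapted coordinates}, in which $x^0=0$ and $P_{x^0}=P$. We write $A(t)=A(0,t)$. All estimates are uniform in $x^0$.

We also need the projections at nearby points, which need not be singular.

\begin{lem}\label{near}
For $|x|\le e^{-t}$ and $t\le s\le3t$ there is $\lambda\in[\kappa t,3\kappa t]$ such that $A(x,s)=\lambda P+o(t)$, uniformly as $t\to\infty$.
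\end{lem}

\begin{proof}
Let $s_1$ be the first $s\in[t,3t]$ with $\sup_{B_1}|\ell_{x,s}|\ge1$, and let $s_1=3t$ if there is none. Put $\delta(s)=(1+|A(x,s)-\kappa sP|)/t$. Then $\delta(t)=o(1)$ by (\ref{BMO}) and (\ref{rate}). For $s<s_1$ we have $|u_{x,s}-\kappa sp|\le Ct\delta$ in $B_1$. So (\ref{flow}) and (\ref{sub}) give $\delta'\le Ct^{-1}\delta\log(1/\delta)$ as long as $\delta\le\frac12$. Integrating, we get $\delta(s)\le\delta(t)^{c}=o(1)$ on $[t,s_1]$.

It remains to show that $\int_{s_1}^{3t}|\dot A(x,s)|\,ds\le C\log t$. For $s>s_1$ we have $\sup_{B_1}|\ell_{x,s}|\ge e^{s-s_1}$ and $|u_{x,s}-\ell_{x,s}|\le Ct$. Replacing $u_{x,s}$ by $\ell_{x,s}$ in (\ref{flow}) therefore causes an error of at most $C\min(1,te^{s_1-s})$, whose integral is $O(\log t)$.

Finally, $D^2\psi$ is even and has integral zero. So $\int\chi_{\{\ell_{x,s}>0\}}D^2\psi$ vanishes if $\nabla u(x)=0$, or if $h(s)=e^s|u(x)|/|\nabla u(x)|\ge1$. Otherwise it is $O(h(s))$. Its contribution to the integral in $s$ is thus bounded.
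\end{proof}

\section{Approximate Symmetries.}\label{SecSym}

\begin{lem}\label{refl}
There are $c_0,K>0$ with the following property. Let $R'$ be the reflection in an $m$-plane through the origin, with $|R'-R|\le c_0$. Put $w=u_t-u_t\circ R'$ and let $\eps\ge\|w\|_{C^{1/2}(B_1)}+e^{-2t}$. Then
$$
\|\Delta w\|_*\le C\eps/t .
$$
If $R'=R$, then $u_t$ is $(\kappa t/2,d)$-steep in $B_1$, where $d=(K\eps/t)^{2/3}$.
\end{lem}

\begin{proof}
After a rotation of size $O(c_0)$ we have $R'=R$. This adds $O(c_0t)$ to the error in Lemma \ref{near}. Since $w$ is odd, $|w|\le\eps|z|^{1/2}$.

Let $(y,z)\in B_1$ with $\rho=|z|>d$. Then $\rho\ge e^{-2t}$. So Lemma \ref{near} and (\ref{BMO}) apply at the point $e^{-t}(y,0)$ with $s=t-\log\rho$. Put $b=\nabla_zu_t(y,0)$. For $|z'|=\rho$ they give
$$
w(y,z')=2b\cdot z'+O(\rho^2),\qquad
|\nabla_zu_t(y,z')-b-\lambda\nabla_z p(z')|\le(Cc_0+o(1))\,t\rho .
$$
Since $\eps\rho^{1/2}\le t\rho^2/K$, the first relation shows that $|b|\le(t/K+C)\rho$. For large $K$ and small $c_0$ the second one then gives $|\nabla_zu_t-\lambda\nabla_z p|\le\kappa t\rho/2$. This proves steepness.

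If exactly one of $u_t$ and $u_t\circ R$ is positive at a point, then $|u_t|\le|w|$ there. Hence $|\Delta w|\le\chi_{\{|u_t|\le\eps|z|^{1/2}\}}$, and Lemma \ref{steep} applies.
\end{proof}

\begin{pro}\label{odd}
There is $C_0\ge1$ such that $W^t=e^t(u_t-u_t\circ R)$ satisfies
$$
\|W^t\|_{C^{1/2}(B_1)}+\|\Delta W^t\|_*\le Ct^{C_0}.
$$
Moreover, $u_t$ is $(\kappa t/2,e^{-t/2})$-steep in $B_1$.
\end{pro}

\begin{proof}
For a large integer $k$, let $R_k$ be the reflection that equals $-1$ on the two extreme eigenvectors of $A(k)$ and $+1$ on their orthogonal complement. Then $R_k\to R$ by (\ref{rate}), and $R_k$ commutes with $A(k)$. By (\ref{BMO}) the numbers
$$
\eps_k=\|u_k-u_k\circ R_k\|_{C^{1/2}(B_1)}+e^{-2k}
$$
are bounded.

By (\ref{flow}) and Lemma \ref{refl}, the derivative of $A-R_kAR_k$ is $O(\eps_k/k)$ on $[k,k+1]$. So $A(k+1)$ is within $C\eps_k/k$ of $\frac12(A(k+1)+R_kA(k+1)R_k)$. This matrix commutes with $R_k$ and equals $A(k)+O(1)$, so its associated reflection is $R_k$. The extreme eigenvalues are separated from the others by a gap of order $k$. Therefore
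\begin{equation}\label{tilt}
|R_{k+1}-R_k|\le C\eps_k/k^2 .
\end{equation}

Fix a large $k_0$ and let $j,k\ge k_0$. Since $\|u_j\|_{C^{1,1/2}(B_1)}\le Cj$, we have
\begin{equation}\label{change}
\|u_j\circ R_j-u_j\circ R_k\|_{C^{1/2}(B_1)}\le Cj|R_j-R_k| .
\end{equation}
We apply Lemma \ref{HW} to $w=u-u\circ R_k$. By Lemma \ref{refl} and (\ref{change}),
$$
F_j\le C\eps_j/j+C|R_j-R_k| .
$$
Also $\int w_kD^2\eta=0$, so the polynomial $h$ in Lemma \ref{HW} is bounded by $C\sup_{B_1}|w_k-h|$. Inserting (\ref{tilt}) and changing the order of summation, we obtain
$$
\eps_k\le C_2e^{-k}+(\mathcal T\eps)_k,\qquad(\mathcal T\eps)_k=C_1\sum_{j\ge k_0}e^{-|j-k|}\frac{\eps_j}j,\qquad k\ge k_0 .
$$
Here $C_2$ depends on $k_0$, but $C_1\ge1$ does not.

Let $C_0=4C_1$ and $g_k=k^{C_0}e^{-k}$. Then $(\mathcal Tg)_k\le(\frac14+C/k)g_k$. So for large $k_0$ we have $\mathcal Tg\le g/2$, and $\mathcal T$ has norm at most $\frac12$ on bounded sequences. Iteration gives $\eps_k\le2C_2g_k$. By (\ref{tilt}) and (\ref{change}) we may now replace $R_k$ by $R$, which bounds $\|W^t\|_{C^{1/2}}$. The other statements follow from Lemma \ref{refl}.
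\end{proof}

Next we show that $u$ is almost invariant under translations along $L$.

\begin{pro}\label{transl}
$\sup_{B_1}|\nabla_yu_t|$ is negligible.
\end{pro}

\begin{proof}
Assume that $\sup_{B_1}|\nabla_yu_t|\le Ct^{-\gamma}$ for all large $t$. This holds for $\gamma=-1$. We show that it then holds with $\gamma+\frac12$ in place of $\gamma$.

Let $d=t^{-\gamma-2}$, and let $\mu$ be the restriction of $\nu[u_t]$ to $B_1\cap\{|z|>d\}$. By Proposition \ref{odd} and (\ref{nubound}) we have $\mu(B_1)\le Ct^{-1}\log t$ and, in $B_1$,
$$
\cN\mu\le\frac Ct\sup_{|s'|\le1}\int_{-1}^1\frac{\log(4/|s-s'|)}{\max(|s|,d)}\,ds\le Ct^{-1}\log^2t .
$$
For $i\le m$,
$$
\Delta\partial_iu_t=-\partial_iu_t\,\mu-\partial_i\chi_{\{u_t>0,\ |z|\le d\}} .
$$
The potential of the last term is $O(d)$. So in $B_1$ the function $\partial_iu_t$ differs from a harmonic function by $O(t^{-\gamma-3/4})$.

Put $\cE(t)=\min_b\sup_{B_1}|\partial_iu_t-b\cdot x|$. Since $\partial_iu_t(0)=0$, Taylor's formula for the harmonic function gives
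$$
\cE(t+s)\le Ce^{-s}\cE(t)+Ce^st^{-\gamma-3/4}\qquad\text{for }s\ge1 .
$$
Fixing a large $s$ and iterating, we get $\cE(t)\le Ct^{-\gamma-3/4}$. The $i$-th column of $2A(t)$ is $-\int\partial_iu_t\nabla\eta$, so it is within $C\cE(t)$ of the minimising $b$. The $yz$-block of $A(t)$ is negligible by Proposition \ref{odd}. If $B(t)$ denotes the $yy$-block, we have shown that
\begin{equation}\label{grady}
\nabla_yu_t=2B(t)y+O(t^{-\gamma-3/4})\qquad\text{in }B_1 .
\end{equation}

We now integrate (\ref{flow}) by parts in $y$ on $\{|z|>d\}$ and use (\ref{grady}):
$$
\dot B=\frac12\int\eta\,y\otimes\nabla_yu_t\,d\mu+O(d^2)=\Big(\int\eta\,y\otimes y\,d\mu\Big)B+O(t^{-\gamma-3/2}).
$$
By (\ref{rate}), $\kappa t\mu\to\nu[p]$ weakly in $B_1\setminus L$. As in Step 2 of the proof of Proposition \ref{unif}, the matrix in parentheses therefore exceeds $t^{-1}I$ for large $t$. Hence $\frac d{dt}(|B|/t)\ge-Ct^{-\gamma-5/2}$. Since $|B|/t\to0$, integration from $t$ to $\infty$ gives $|B|\le Ct^{-\gamma-1/2}$. With (\ref{grady}) this proves the claim.
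\end{proof}

Let $U(z)=\frac12(u(0,z)+u(0,-z))$, regarded as a function on $\R^n$. Propositions \ref{odd} and \ref{transl}, and interpolation with (\ref{rate}), show that
\begin{equation}\label{uU}
u_t-U_t\quad\text{is negligible in }C^{1,1/4}\text{ on every fixed ball}.
\end{equation}
Applying (\ref{rate}) at the scale $|z|$ we also get, uniformly for bounded $z\neq0$,
\begin{equation}\label{gradU}
\nabla U_t(z)=\kappa(t-\log|z|)\big(\nabla p(z)+o(|z|)\big)\qquad\text{as }t\to\infty .
\end{equation}
We regard $\nabla U_t$ and $\nabla p$ as vectors in $\R^2$. The main step in the proof of (i) is the following expansion.

\begin{pro}\label{second}
There is a homogeneous quadratic map $q:\R^m\to\R^2$ with $|q|\le C$ such that, for every $N$,
$$
|W^t(y,z)+2q(y)\cdot\nabla U_t(z)|\le C_Nt^{C_0}|z|^2\qquad\text{in }B_{10}\cap\{|z|\ge t^{-N}\}.
$$
\end{pro}

\begin{proof}
{\sl Step 1: Jacobi fields.} Let $\nu^t=\nu[U_t]$. This measure is invariant under $R$ and under translations in $y$. By (\ref{gradU}), $U_t$ is $(ct,0)$-steep. So (\ref{nubound}) gives
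\begin{equation}\label{hardy}
\int_{B_s(x)\cap B_3}|z|^\alpha d\nu^t\le Ct^{-1}s^{n-2+\alpha}\qquad\text{for }\alpha=\tfrac14,\tfrac12 .
\end{equation}
By (\ref{Morrey}), for $1\le r\le2$ the operator $\cK V=\cN(\chi_{B_r}V\nu^t)$ has norm at most $C/t$ on the odd functions in $C^{1/4}(B_r)$. We call such a function a {\sl Jacobi field} if $\Delta V+V\nu^t=0$, that is, if $V-\cK V$ is harmonic. If $V$ is a Jacobi field for $\nu^t$, then $V(e^{-s}\cdot)$ is one for $\nu^{t+s}$.

For a Jacobi field $V$ and a radial cut-off function $\zeta\in C_c^\infty(B_r)$ we have
$$
(I-\cK)(\zeta V)=\cN\big(V\Delta\zeta-2\operatorname{div}(V\nabla\zeta)\big).
$$
Hence $\|\zeta V\|_{C^{1/4}}\le C\sup_{B_r}|V|$. Differences of $V$ in $y$ are again Jacobi fields. Using the estimate repeatedly, we see that the $k$-th difference with step $h$ is $O(|h|^{k/4})$ locally in $C^{1/4}$, for every $k$. So $V$ is smooth in $y$, its $y$-derivatives are Jacobi fields, and
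\begin{equation}\label{interior}
\|D_y^2V\|_{C^{1/4}(B_1)}\le C\sup_{B_2}|V| .
\end{equation}

{\sl Step 2: In $C^{1/4}(B_2)$, both $W^t$ and $\partial_{z_i}U_t$ are negligibly close to Jacobi fields.} For each of these functions $V$ it suffices to show that $\Delta V+V\nu^t=\Delta f$ in $B_2$, with $f$ negligible in $C^{1/4}$. Indeed, we may replace $f$ by its odd part, and then $V-(I-\cK)^{-1}f$ is a Jacobi field.

For $V=\partial_{z_i}U_t$ we have
$$
\Delta V+V\nu^t=\Delta\partial_{z_i}(U_t-u_t)+\partial_{z_i}\big(\chi_{\{U_t>0\}}-\chi_{\{u_t>0\}}\big).
$$
By (\ref{uU}) and steepness, the two sets differ by a set of negligible measure. The claim follows from (\ref{uU}) and the $W^{2,2n}$ estimate for the Laplacian.

For $V=W^t$ put $g=\Delta W^t+W^t\nu^t$ in $B_3$. By Proposition \ref{odd} and (\ref{hardy}),
\begin{equation}\label{gM}
|g|(B_s(x))\le Ct^{C_0}s^{n-3/2}.
\end{equation}
We claim that $\int\varphi\,dg$ is negligible, uniformly over all $\varphi$ with support in $B_3$ and Lipschitz norm at most one. Fix $N$. By (\ref{gM}), the tube $|z|\le2t^{-N}$ contributes $O(t^{C_0-N/2})$. After a partition of unity, which costs a factor $Ct^N$, we may therefore assume that $\varphi$ is supported in $\{|z|>t^{-N},\ z_1>\frac23|z|\}$.

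Consider a line parallel to the $z_1$-axis. Near the support of $\varphi$, the functions $u_t$, $u_t\circ R$ and $U_t$ have slope at least $t^{-N}$ on this line, and they are negligibly close in $C^1$. If they do not all have the same sign on the support, then they have zeros $a_1,a_2,a_3$, respectively, at negligible distance from each other. By the mean value theorem, $a_2-a_1=e^{-t}W^t(a_2)/\partial_{z_1}u_t(a')$ for some $a'$ between $a_1$ and $a_2$. The functions $W^t$ and $\nabla u_t$ are bounded in $C^{1/2}$ by a power of $t$. Hence
$$
\int\varphi\,\Delta W^t\,dz_1=-e^t\int_{a_1}^{a_2}\varphi\,dz_1=-\frac{\varphi W^t}{\partial_{z_1}U_t}(a_3)+\text{negligible}.
$$
The integral of the main term in $(y,z_2)$ is $-\int\varphi W^td\nu^t$. Since $N$ is arbitrary, the claim follows.

Now take $f=-\cN(\zeta g)$, where $\zeta\in C_c^\infty(B_3)$ equals one on $B_2$. Truncate the Newtonian kernel at distance $t^{-N}$. The singular part contributes $O(t^{C_0-N/2})$ by (\ref{gM}), and the rest is negligible by the claim. So $\sup|f|$ is negligible. Since $\|f\|_{C^{1/2}}\le Ct^{C_0}$ by (\ref{Morrey}), $f$ is negligible in $C^{1/4}$.

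{\sl Step 3: Iteration.} Let $J^t$ be the Jacobi field close to $W^t$. Fix $i,j\le m$ and put $V^t=\partial_i\partial_jJ^t$. For bounded $s\ge0$ we have $W^{t+s}=e^{3s}W^t(e^{-s}\cdot)$, so $J^{t+s}-e^{3s}J^t(e^{-s}\cdot)$ is a negligible Jacobi field. By (\ref{interior}),
\begin{equation}\label{consist}
V^{t+s}-e^sV^t(e^{-s}\cdot)\quad\text{is negligible in }C^{1/4}(B_1).
\end{equation}
Note also that $\nabla U_{t+s}=e^s\nabla U_t(e^{-s}\cdot)$. Let
$$
\cE(t)=\min_{a\in\R^2}\|V^t-a\cdot\nabla U_t\|_{C^{1/4}(B_1)},
$$
and let $a(t)$ be a minimiser. By (\ref{interior}), $\cE(t)+|a(t)|\le Ct^{C_0}$.

By Steps 1 and 2, $V^t-a(t)\cdot\nabla U_t$ differs in $C^{1/4}(B_1)$ from an odd harmonic function $h$ by $O(\cE(t)/t)$ plus a negligible term. For $s\ge1$ we have $e^sh(e^{-s}x)=b\cdot z+O(e^{-s}\sup|h|)$ in $C^{1/4}(B_1)$, where $b=\nabla_zh(0)$. By (\ref{rate}), $b\cdot z=a'\cdot\nabla U_{t+s}+o(|b|)$ in this norm, for some $a'$. For a fixed large $s$ and all large $t$, (\ref{consist}) thus gives
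$$
\cE(t+s)\le\tfrac12\cE(t)+\text{negligible}.
$$
So $\cE(t)$ is negligible. By (\ref{consist}), so is $a(t+s)-a(t)$ for $0\le s\le1$. Therefore $a(t)$ has a limit $a_{ij}$, with $|a_{ij}|\le C$, and $V^t-a_{ij}\cdot\nabla U_t$ is negligible.

{\sl Step 4: Conclusion.} Put $q(y)=-\frac14\sum a_{ij}y_iy_j$ and $D=W^t+2q\cdot\nabla U_t$. By Steps 2 and 3, for each fixed $z$ the function $D$ is affine in $y$ on $B_1$, up to a negligible error. Let $t^{-N}\le|z|\le\frac12$. For $|y|\le|z|$, Proposition \ref{odd} at the scale $|z|$ and (\ref{gradU}) give $|D|\le C_Nt^{C_0}|z|^3$. Hence $|D|\le C_Nt^{C_0}|z|^2$ for $|y|\le\frac12$. A shift of $t$ gives the estimate in $B_{10}$.
\end{proof}

\section{Proof of the Main Theorem: the $C^2$ Manifold.}

Proposition \ref{second} attaches to each $x^0\in\Sigma$ a paraboloid $M_{x^0}=\{z=q(y)\}$, written in adapted coordinates. The statement of the proposition is invariant under separate rotations of $y$ and $z$.

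We compare the paraboloids at two nearby points $x^0,x^1\in\Sigma$, with $|x^0-x^1|=r=e^{-t}$. Use coordinates adapted to $x^0$, dilated by $e^t$, and write $x^1=(y^1,z^1)$. Since $\nabla u_t(x^1)=0$, (\ref{rate}) gives $z^1=o(1)$. Also $P_{x^1}=P+o(1)$. So the plane $x^1+\ker P_{x^1}$ is the graph of an affine map $\ell$ whose coefficients have size $|\ell|=o(1)$. On bounded sets, the reflection $R^1$ in this plane satisfies
$$
R^1x-Rx=\big(O(|\ell|),\ 2\ell(y)+O(|\ell|^2)\big).
$$
By (\ref{rate}),
\begin{equation}\label{tworefl}
u_t(R^1x)-u_t(Rx)=-2\ell(y)\cdot\nabla U_t(z)+o(t|\ell|)\qquad\text{in }B_5 .
\end{equation}
The left hand side equals $(u_t-u_t\circ R)-(u_t-u_t\circ R^1)$. It is $O(t^{C_0}e^{-t})$ by Proposition \ref{odd} at $x^0$ and at $x^1$. Hence $|\ell|\le Ct^{C_0}e^{-t}$. Knowing this, we see from (\ref{rate}) and (\ref{uU}) that the error in (\ref{tworefl}) is $e^{-t}$ times a negligible quantity.

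At $x^1$ choose a frame that is within $C|\ell|$ of our frame and whose $y$-plane is $\ker P_{x^1}$. Let $q^1$ and $U^1$ be the corresponding objects. By (\ref{uU}) at both points, $\nabla U^1_t-\nabla U_t$ is negligible. We multiply (\ref{tworefl}) by $e^t$ and apply Proposition \ref{second} at both points. For $|y|\le3$ and $|z|=2t^{-N}$ this gives
$$
\big|\big(q(y)-q^1(y-y^1)-e^t\ell(y)\big)\cdot\nabla U_t(z)\big|\le C_Nt^{C_0}|z|^2 .
$$
Take $z$ on each of the two axes and use (\ref{gradU}). Since $C_0$ does not depend on $N$, we conclude that
\begin{equation}\label{compat}
q(y)-q^1(y-y^1)-e^t\ell(y)\quad\text{is negligible for }|y|\le3 .
\end{equation}
In the dilated coordinates $M_{x^0}$ is the graph of $e^{-t}q$, and $M_{x^1}$ is the graph of $\ell+e^{-t}q^1(\cdot-y^1)+O(t^{C_0}e^{-2t})$. So, in the original scale, the two paraboloids are within $C_Nr^2|\log r|^{-N}$ of each other in $B_{2r}(x^0)$.

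Now fix coordinates adapted to the origin, and decrease $r_0$. The planes $\ker P_x$, $x\in\Sigma$, are then close to $L$. By the above, $|y^0-y^1|\ge\frac12|x^0-x^1|$ for any two points $x^i=(y^i,z^i)$ of $\Sigma$. Near $x^i$, the paraboloid $M_{x^i}$ is a graph over $L$ with uniformly bounded derivatives of order at most three. Let $T^i$ be its Taylor polynomial of degree two at $y^i$. Then $|T^0-T^1|\le C_Nr^2|\log r|^{-N}$ for $|y-y^0|\le r$. Therefore
$$
|D^j(T^0-T^1)(y^0)|\le C_Nr^{2-j}|\log r|^{-N},\qquad j=0,1,2 .
$$
These are the hypotheses of Whitney's extension theorem with the modulus of continuity $|\log r|^{-N}$, on the projection of $\Sigma$ to $L$ (see \cite[Chapter VI]{St}). The theorem gives a function $\phi\in C^2(\R^m;\R^2)$ that has the prescribed Taylor polynomials and whose second derivatives have this modulus. The extension formula does not depend on $N$. This proves Theorem \ref{Main}(i). Note that $T_xM=\ker P_x$ for $x\in\Sigma$.

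\section{Proof of the Main Theorem: Analyticity.}

We first record two facts about a point $x\in\Sigma$, in adapted coordinates. The first is that, on every fixed ball,
\begin{equation}\label{expZ}
u_{x,t}=\kappa tp+Z+h(z)+O(t^{-2/3}),
\end{equation}
where $h$ is a homogeneous harmonic quadratic polynomial in $z$ with coefficients $O(\log^3t)$. To see this, apply Lemma \ref{HW} to $w=u(x+\cdot)-Z$. By (\ref{rate}), $\Delta w_j$ is supported in $\{|p|\le\delta\}$ with $\delta=Cj^{-1}\log^3j$. Lemma \ref{steep} with $v=p$, $d=\delta^{1/2}$ and $\eps=\delta^{3/4}$ gives $F_j\le Cj^{-2/3}$. This proves (\ref{expZ}) with a harmonic polynomial in all variables, whose size is bounded by (\ref{rate}). By Proposition \ref{transl}, its terms involving $y$ are $O(t^{-2/3})$. So is the trace of the remaining part, and (\ref{expZ}) follows.

The second fact concerns compact subsets of $\{z\neq0\}$. There the zero set of $u_{x,t}/t$ is smooth, and $u_{x,t}/t$ is smooth up to it from each side, with bounds of all orders that are uniform in $x$ and $t$. Indeed, $u_{x,t}/t$ is bounded in $W^{2,2n}$ and is $C^1$-close to $\kappa p$. The partial hodograph transform (cf. \cite{KNS}) with new variable $s=u_{x,t}/t$ gives a uniformly elliptic equation $a^{ij}(\nabla f)\partial_{ij}f=t^{-1}b(\nabla f)\chi_{\{s>0\}}$. Difference quotients bound all derivatives of $f$ along $\{s=0\}$ in $W^{2,2n}$. The other derivatives are read off from the equation on each side.

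Now let the origin be an interior point of $\Sigma$ relative to $M$, and use adapted coordinates. We work with $u_T$ for a large $T$. In the dilated variables, $\Sigma$ contains the graph over $\{|y|\le10\}$ of a function, again called $\phi$, with $\|\phi\|_{C^2}\le Ce^{-T}$. The distance $\rho=|z|$ corresponds to the time
$$
\tau=T-\log\rho .
$$
From now on constants are independent of $T$, and $o(\cdot)$ refers to $T\to\infty$.

\subsection*{The change of variables}
A {\sl cell} is a set $\{|y-y_0|<\rho_0,\ \rho_0/2<\rho<2\rho_0\}$ with $|y_0|\le4$ and $0<\rho_0\le2$. The half-hyperplanes $\vartheta=\vartheta_j$ divide it into four sectors. Given a cell, $|f|_k$ is the sum of the $C^{k,1/2}$ norms of $f$ on the sectors, after the cell has been dilated to unit size. We write $f=O_k(g)$ if $|f|_k\le Cg(\rho_0)$ on every cell, and define $o_k$ likewise.

Our unknowns are tuples $X=(\gamma,\beta,\theta,\sigma,v)$ of the following kind.
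\begin{itemize}
\item $\gamma=\gamma(y)$ has values in $\R^2$. It is the position of the cross.
\item $\beta$ and $\theta$ are functions of $(y,\rho)$. They describe its amplitude and its rotation.
\item $\sigma=\sigma_1\cos\vartheta+\sigma_2\sin\vartheta+\sigma_3\sin2\vartheta$, with $\sigma_i=\sigma_i(y,\rho)$.
\item $v=v(y,\rho,\vartheta)$ is $C^1$, vanishes at the angles $\vartheta_j$, and $\int_0^{2\pi}v\cos2\vartheta\,d\vartheta=0$.
\end{itemize}
Any four values at the angles $\vartheta_j$ are attained by exactly one combination of $1$, $\cos\vartheta$, $\sin\vartheta$ and $\sin2\vartheta$. On each cell we put, with $\tau=\tau(\rho_0)$,
\begin{align*}
[X]={}&\tau^{1/2}\big(|\rho\nabla\beta|_1+|v|_2\big)\\
&+\tau^{3/2}\Big(|\rho\nabla\theta|_1+|\sigma|_2+\rho_0^{-1}\inf_{\ell\text{ affine}}\ \sup_{|y-y_0|<\rho_0}|\gamma-\ell|\Big).
\end{align*}

Let $\omega_0$ be smooth, equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. Put $\omega=\omega_0(|y|)\omega_0(\rho)$. With a radial mollifier $\eta'$ supported in the unit ball of $\R^m$, let
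$$
E\gamma(y,\rho)=\omega_0(\rho)\int\gamma(y+\rho\xi)\eta'(\xi)\,d\xi .
$$
For a tuple $X$ and a parameter $a\in\R^m$ with $|a|<e^{-T}$ we define
\begin{gather*}
J=I+a\otimes\nabla_y\omega,\qquad H=(\nabla_yE\gamma)J^{-1},\qquad S=(I+HH^{\top})^{1/2},\\
\Psi(y,z)=(y+a\omega,\ E\gamma+Sz),\qquad
\Lambda=\begin{pmatrix}J&0\\HJ&S\end{pmatrix},\\
\alpha=\kappa\tau+\beta,\qquad\Theta=\theta+\sigma-\frac{\sin2\vartheta}{16\alpha},\qquad
\Xi(y,\rho,\vartheta)=(y,\rho,\vartheta+\Theta),\\
\Phi=\Psi\circ\Xi,\qquad w=\rho^2\big(\alpha\cos2\vartheta+Y^*+v\big),\qquad Y^*=Y+\tfrac18\sin^22\vartheta .
\end{gather*}
The map $\Psi$ straightens the axis and $\Xi$ straightens the four sheets. Note that $Y^*(\vartheta_j)=0$. The matrix $\Lambda$ is the main part of $D\Psi$. We have chosen $S$ so that the $zz$-block of $\Lambda^{-1}\Lambda^{-\top}$ is
\begin{equation}\label{block}
S^{-1}(I+HH^\top)S^{-1}=I .
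\end{equation}

Let $\cX$ be the Banach space of complex valued tuples for which $\gamma$ is supported in $\{|y|\le1\}$, the other components are supported in $\{|y|\le2,\ \rho\le1\}$, and $\|X\|=\sup_{\rm cells}[X]<\infty$. Let $\cY$ be the Banach space of complex functions with $\|f\|=\sup_{\rm cells}\tau^{1/2}|f|_0<\infty$.

\begin{lem}\label{chart}
For large $T$ and real $|a|<e^{-T}$ there is a real tuple $X_a$, with $\gamma(y)=\phi(y+a\omega_0(|y|))$, such that $u_T\circ\Phi=w$. It satisfies
$$
[X_a]\le C\tau^{-1/10},\qquad|\beta|\le C\log^3\tau,\qquad|\theta|\le CT^{-1}\log^3T ,
$$
and $X_a-X_0\in\cX$. The function $w$ has the sign of $\cos2\vartheta$.
\end{lem}

\begin{proof}
The map $\Psi$ depends only on $a$ and $\gamma$, and $\|\gamma\|_{C^2}\le Ce^{-T}$. Fix a cell, and let $x=\Psi(y_0,0)\in\Sigma$. On the dilated cell
$$
\rho_0^{-1}\big(\Psi((y_0,0)+\rho_0\xi)-x\big)=\Lambda(y_0,0)\xi+O(e^{-\tau}),
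$$
and the same holds for all derivatives in $\xi$. At $(y_0,0)$, the matrix $H$ is the gradient of $\phi$ at the point below $x$. So $\Lambda(y_0,0)$ maps $L$ onto $T_xM=\ker P_x$. By (\ref{block}), the normal component of $\Lambda(y_0,0)\xi$ is an isometric image of the $z$-component of $\xi$. In coordinates adapted to $x$ this isometry is a rotation, through an angle $O(T^{-1}\log^3T)$ by Proposition \ref{unif}.

In (\ref{expZ}), $\kappa tp+h$ is a multiple of $p$ rotated through an angle $O(t^{-1}\log^3t)$. Thus there are constants $\hat\beta=O(\log^3\tau)$ and $\hat\theta=O(T^{-1}\log^3T)$ such that, on the cell and with $\hat\alpha=\kappa\tau+\hat\beta$,
\begin{equation}\label{cellexp}
\rho^{-2}u_T\circ\Psi(y,\rho,\varphi)=\hat\alpha\cos2(\varphi-\hat\theta)+Y(\varphi-\hat\theta)+O(\tau^{-2/3}).
\end{equation}
By (\ref{rate}), the left hand side divided by $\kappa\tau$ is $C^1$-close to $\cos2\varphi$. So it has exactly four zeros $\varphi_j(y,\rho)$, which are simple and close to $\vartheta_j$.

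Let $\Theta$ be the combination of $1,\cos\vartheta,\sin\vartheta,\sin2\vartheta$ with $\vartheta_j+\Theta(\vartheta_j)=\varphi_j$. This defines $\Phi$ and $w=u_T\circ\Phi$. The orthogonality condition on $v$ then determines $\beta$ and $v$, and the formula for $\Theta$ determines $\theta$ and $\sigma$. These definitions do not depend on the cell. They do not depend on $a$ where $|y|\ge2$ or $\rho\ge1$.

Since $Y(\vartheta_j)=-\frac18$, (\ref{cellexp}) gives in turn
$$
\Theta=\hat\theta-\frac{\sin2\vartheta}{16\hat\alpha}+O(\tau^{-5/3}),\qquad
\rho^{-2}w=\hat\alpha\cos2\vartheta+Y^*+O(\tau^{-2/3}).
$$
So $\beta-\hat\beta$ and $v$ are $O(\tau^{-2/3})$, while $\theta-\hat\theta$ and $\sigma$ are $O(\tau^{-5/3})$. By the second fact above, their derivatives of each order are $O(\tau)$ on the dilated sectors. By interpolation the same bounds hold in the norm $|\cdot|_2$, up to a factor $\tau^{1/15}$. This gives $[X_a]\le C\tau^{-1/10}$.
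\end{proof}

Let $\Delta_\Phi$ be the Laplacian written in the coordinates $\Phi$. In the open sectors put
$$
\cF(a,X)=\Delta_\Phi w+\chi_{\{\cos2\vartheta>0\}} .
$$
By Lemma \ref{chart}, $\cF(a,X_a)=0$. The coefficients of $\Delta_\Phi$ are rational functions of $D\Phi$ and $D^2\Phi$. The angle $\vartheta+\Theta$ enters $\Phi$ only through its sine and cosine. So $\cF$ makes sense for complex $a$ and $X$, and the chain rule computations below remain valid for them. With $p^*=\rho^2\sin2\vartheta$ we define the linear operator
$$
\cL X=\Delta(\beta p+\rho^2v)+\kappa\tau\,\Delta\big(2(\theta+\sigma)p^*-E\gamma\cdot\nabla p\big).
$$

\begin{lem}\label{expand}
For large $T$, $\cF$ is a bounded holomorphic map from the set
$$
\{a\in\mathbb C^m:|a|<e^{-T}\}\times\{X\in X_0+\cX:\|X-X_0\|<1\}
$$
to $\cY$. Uniformly on this set, $\|\cF(a,X)-\cL X\|=o(1)$.
\end{lem}

\begin{proof}
We integrate the bounds for $X-X_0$ from $\rho=1$, compare the affine approximations of $\gamma$ on dyadic scales, and use Lemma \ref{chart} for $X_0$. This gives
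$$
\beta=O_2(\tau^{1/2}),\qquad\theta,\ \nabla_yE\gamma=O_2(T^{-1/2}).
$$
Also $|\gamma|\le CT^{-3/2}$, and $E$ reproduces affine functions for $\rho\le\frac12$. Hence
$$
\nabla_zE\gamma,\ \rho D^2E\gamma=O_2(\tau^{-3/2}).
$$
Since $S-I$ is quadratic in $H$, we get $\rho\nabla S=o_2(\tau^{-3/2})$. Finally $\rho\nabla\Theta=O_1(\tau^{-1})$.

{\sl The angular map.} Let $f$ be the function $w$ written in the variables $(y,\rho,\varphi)$, where $\varphi=\vartheta+\Theta$. Expanding $\cos2(\varphi-\theta)$ about $\vartheta$, we find
$$
f=\rho^2\alpha\cos2(\varphi-\theta)+\rho^2\big(Y(\vartheta)+v+2\kappa\tau\sigma\sin2\vartheta+o_2(\tau^{-1/2})\big).
$$
For $c=c(y,\rho)$ put $\mathcal Dc=\rho^2\Delta c+4\rho\,\partial_\rho c$. Then $\Delta(cp)=\rho^{-2}p\,\mathcal Dc$, the same holds for $p^*$, and $\mathcal D\tau=-4$. The Laplacian of the first term of $f$ is therefore
\begin{multline*}
\mathcal D\alpha\,\cos2(\varphi-\theta)+2\alpha\,\mathcal D\theta\,\sin2(\varphi-\theta)+O_0(\tau^{-3/2})\\
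=-4\kappa\cos2\vartheta+\Delta(\beta p)+2\kappa\tau\Delta(\theta p^*)+o_0(\tau^{-1/2}).
\end{multline*}
The second term of $f$ is $\rho^2O_2(1)$. Its Laplacians in the variables $(y,\rho,\varphi)$ and $(y,\rho,\vartheta)$ differ by $O_0(\tau^{-1})$. With the equation for $Y$ we obtain
\begin{equation}\label{lapf}
\Delta f=-\chi_{\{\cos2\vartheta>0\}}+\Delta(\beta p+\rho^2v)+2\kappa\tau\Delta((\theta+\sigma)p^*)+o_0(\tau^{-1/2}).
\end{equation}
The same formula for $f$ gives
\begin{equation}\label{derf}
\rho^{-1}\nabla f=\kappa\tau\rho^{-1}\nabla p+o_0(\tau),\quad D^2f=\kappa\tau D^2p+o_0(\tau),\quad\nabla\nabla_yf=O_0(\tau^{-1/2}).
\end{equation}

{\sl The map $\Psi$.} With $(g^{ij})=D\Psi^{-1}D\Psi^{-\top}$ we have
$$
\Delta_\Phi w=g^{ij}\partial_{ij}f-\big(D\Psi^{-1}g^{ij}\partial_{ij}\Psi\big)\cdot\nabla f .
$$
Since $\rho|a|\le e^{-\tau}$, the bounds above give $\Lambda=I+o_0(1)$ and
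$$
D\Psi=\Lambda+\begin{pmatrix}0&0\\0&\nabla_zE\gamma\end{pmatrix}+o_0(\tau^{-3/2}),\qquad
\rho D^2\Psi=(0,\rho D^2E\gamma)+o_0(\tau^{-3/2}).
$$
So $(g^{ij})=I+o_0(1)$. By (\ref{block}), its $zz$-block is $I-\nabla_zE\gamma-(\nabla_zE\gamma)^\top+o_0(\tau^{-3/2})$. Using (\ref{derf}) we find
$$
\Delta_\Phi w-\Delta f=-\kappa\tau\big(2\nabla_zE\gamma:D_z^2p+\Delta E\gamma\cdot\nabla p\big)+o_0(\tau^{-1/2}).
$$
The expression in parentheses is $\Delta(E\gamma\cdot\nabla p)$. It may be evaluated at $\vartheta$ instead of $\varphi$, since $\Theta=o_0(1)$. Together with (\ref{lapf}) this proves the estimate, and shows that $\cF$ is bounded.

The value of $\cF$ at each point of an open sector is holomorphic in $(a,X)$. The unit ball of $\cY$ is closed under pointwise convergence. So Cauchy's formula on complex lines shows that $\cF$ is holomorphic with values in $\cY$.
\end{proof}

The next lemma is proved by Simon's scaling method \cite{Si2}.

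\begin{lem}\label{linear}
For large $T$ we have $\|X\|\le C\|\cL X\|$ for all $X\in\cX$.
\end{lem}

\begin{proof}
Otherwise there are $T_k\to\infty$ and tuples $X^k$ with $\|X^k\|=1$ and $\|\cL X^k\|\to0$. Choose a cell with parameters $(y_k,\rho_k)$ on which $[X^k]\ge\frac12$, and let $\tau_k=\tau(\rho_k)$.

Suppose first that $\rho_k\to0$. Subtract from $\beta$ and $\theta$ their values at $(y_k,\rho_k)$, and from $\gamma$ its best affine approximation on the cell. For $\rho<\frac12$ this changes neither $[X^k]$ nor $\cL X^k$. Now translate and dilate the cell to unit size. Multiply $\beta$ and $v$ by $\tau_k^{1/2}$, $\theta$ and $\sigma$ by $\tau_k^{3/2}$, and $\gamma$ by $\tau_k^{3/2}/\rho_k$.

In the new variables $\tau/\tau_k\to1$ smoothly on compact subsets of $\{\rho>0\}$, and $\tau\ge\tau_k$ for $\rho\le1$. So a subsequence converges locally uniformly to a tuple defined on $\{\rho>0\}$. For the limit, the quantity $[\,\cdot\,]$ without the powers of $\tau$ is at most one on cells of every size and position. Hence $\gamma$ is continuous, $\sigma$ and $v$ are bounded, and
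$$
|\gamma(y)|\le C(1+|y|)\log(2+|y|),\qquad|\beta|+|\theta|\le C\big(|\log\rho|+\log(2+|x|)\big).
$$
In the limit, $E$ is the mollification without the factor $\omega_0$. Let
$$
V=\beta p+\rho^2v+\kappa\big(2(\theta+\sigma)p^*-E\gamma\cdot\nabla p\big),
$$
and let $V^k$ be the same expression for the rescaled $X^k$. These functions are $C^1$ in $\{\rho>0\}$, and $|\Delta V^k|_0\to0$ on each cell. So $V$ is harmonic in $\{\rho>0\}$. It tends to zero on $L$, which has co-dimension two, and it is $O(|x|^2\log|x|)$ at infinity. Thus $V$ is a harmonic polynomial of degree at most two that vanishes on $L$:
$$
V=c_1p+\kappa\big(2c_2p^*-\ell(y)\cdot\nabla p\big),\qquad\ell\text{ affine}.
$$
Dividing by $\rho$ and letting $\rho\to0$, we find $\gamma=\ell$, so $E\gamma=\ell$. Evaluation at the four angles $\vartheta_j$, where $p=v=0$, gives $\theta=c_2$ and $\sigma=0$. The orthogonality condition then gives $\beta=c_1$ and $v=0$. So $[\,\cdot\,]$ vanishes for the limit.

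On the other hand, $|V^k-V|_2\to0$ on the unit cell, by Schauder estimates. Near the hyperplanes $\vartheta=\vartheta_j$ we apply these to the parts of $V^k-V$ that are antisymmetric and symmetric across the hyperplane. These parts have zero Dirichlet and Neumann data, respectively. The terms $E\gamma$ converge smoothly. Restricting to the angles $\vartheta_j$, we see that $\theta$ and $\sigma$ converge in $|\cdot|_2$. By orthogonality so do $\beta$ and $v$. This contradicts $[X^k]\ge\frac12$.

If $\rho_k$ stays bounded below, we only multiply by the powers of $\tau_k$. The limit $V$ is then harmonic with compact support, so $V=0$. As before all components vanish, and we reach the same contradiction.
\end{proof}

We can now finish the proof of Theorem \ref{Main}. By Lemma \ref{expand} and Cauchy's estimate, $\|D_X\cF-\cL\|=o(1)$ for $\|X-X_0\|\le\frac12$. We fix $T$ so large that, by Lemma \ref{linear},
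\begin{equation}\label{below}
\|X-X'\|\le C\|\cF(a,X)-\cF(a,X')\|,\qquad\|\xi\|\le C\|D_X\cF(a,X)\xi\|
\end{equation}
for $X,X'$ in this ball and $\xi\in\cX$. By Lemma \ref{chart} we may also assume that $\|X_a-X_0\|\le\frac14$.

The operator $D_X\cF$ need not be onto. This does no harm, because we already have the solutions $X_a$. Since $\cF(a,X_a)=0$, the first inequality in (\ref{below}) shows that $a\mapsto X_a$ is Lipschitz. The second one shows that its difference quotients converge, and that
$$
D_X\cF(a,X_a)\,\partial_aX_a=-\partial_a\cF(a,X_a).
$$
Taking further difference quotients of this identity, we find that $X_a$ is $C^\infty$ in $a$.

Let $|a|\le e^{-T}/2$, and let $\xi(b)=\sum_{\mu\ne0}\xi_\mu b^\mu$ be the formal Taylor series of $X_{a+b}-X_a$, where $\mu$ is a multi-index. Expanding $\cF$ about $(a,X_a)$ gives
$$
D_X\cF\,\xi(b)=-\sum_{(\mu,k)\neq(0,0),(0,1)}b^\mu F_{\mu,k}\big(\xi(b),\dots,\xi(b)\big).
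$$
Here $F_{\mu,k}$ is $k$-linear. By Cauchy's estimates its norm is at most $K^{|\mu|+k}$, with $K$ independent of $a$. By (\ref{below}) and induction on $|\mu|$, the series $\sum\|\xi_\mu\|b^\mu$ is majorised by the analytic solution of the scalar equation
$$
g=C\sum_{(\mu,k)\neq(0,0),(0,1)}K^{|\mu|+k}b^\mu g^k,\qquad g(0)=0 .
$$
So $\|\xi_\mu\|\le K_1^{|\mu|}$ for some $K_1$ independent of $a$. Hence $a\mapsto X_a$ is real analytic.

The map $X\mapsto\gamma(0)$ is linear and bounded on $\cX$, and its value at $X_a$ is $\phi(a)$. So $\phi$ is analytic near the origin.

The functional $X\mapsto\lim_{\rho\to0}\theta(0,\rho)$ is also bounded. By (\ref{cellexp}), its value at $X_a$ is the angle of the blow-up at $(a,\phi(a))$, measured in the normal frame given by $\Lambda(0,0)$. This frame is an analytic function of $\nabla\phi(a)$. So the blow-up is analytic in $a$, and (ii) is proved.

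Finally, consider a topological manifold of dimension $n-2$ in $S_{n-2}(u)$. Near each of its points it lies in a manifold $M$ as in (i). By invariance of domain it is relatively open in $M$, and (ii) applies. This completes the proof of Theorem \ref{Main}. \qed

\medskip
{\bf Remark:} {\sl $S_{n-2}(u)$ can contain a piece of a round sphere of dimension $n-2$.} Consider functions of $s=|(x_1,\dots,x_{n-1})|$ and $x_n$ in a tubular neighbourhood of $\Gamma=\{s=1,\ x_n=0\}$. Combine $1$, $x_n$, $s^2-(n-1)x_n^2$ and the fundamental solution of $\R^{n-1}$. This gives harmonic functions with any first order jet at $(s,x_n)=(1,0)$, and a harmonic function $h$ that vanishes there to exactly second order. Correcting the solution of the Dirichlet problem, we get a compact linear operator $\mathcal G$ on bounded functions with $\Delta\mathcal Gf=-f$ and $\mathcal Gf=|\nabla\mathcal Gf|=0$ on $\Gamma$.

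Schauder's fixed point theorem, applied with continuous approximations of the Heaviside function, gives a solution of $u=Kh+\mathcal G\chi_{\{u>0\}}$. In passing to the limit one uses that $\Delta u=0$ a.e. on $\{u=0\}$. At $x\in\Gamma$, (\ref{BMO}) holds for $t\ge\log K$ with a constant independent of $K$, and $|A(x,\log K)|\ge cK$ for large $K$. So $|A(x,t)|\to\infty$, as in Step 1 of the proof of Proposition \ref{unif}. The blow-ups are then harmonic quadratic polynomials in the two normal variables. Thus $\Gamma\subset S_{n-2}(u)$, and rescaling about a point of $\Gamma$ gives a solution in $B_1$.

\end{document}
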